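\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.5cm]{geometry}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\ldim}{ldim}
\newcommand{\LL}{\mathcal{L}}
\renewcommand{\P}{\mathcal{P}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\title{On the maximum local dimension of a poset: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Local dimension, due to Ueckerdt (2016), is a relaxation of the Dushnik--Miller
dimension in which a poset is described by linear extensions of its subposets.
Kim, Martin, Masa\v{r}\'ik, Shull, Smith, Uzzell, and Wang (2018) showed that its
maximum over posets on $n$ points is $\Theta(n/\log n)$.

We give a short proof of this theorem from the definitions. For the upper bound,
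we write down a local realizer of an arbitrary poset in one step, using neither
the split of the poset nor the Erd\H{o}s--Pyber theorem. This also lowers the
leading constant from $4$ to $1$, with logarithms to base $2$. The lower bound is
a counting form of an argument of Lewis (2020).
\end{abstract}

\section{Introduction}

Dushnik and Miller~\cite{DM} defined the \emph{dimension} of a poset
$\P=(P,\leq)$ as the least number of linear extensions whose intersection
is~$\P$. In the following variant, due to Ueckerdt~\cite{U}, the linear orders
may omit points, and what matters is how often each point is used. All posets
here are finite, $[n]=\{1,\ldots,n\}$, and logarithms are to base~$2$.

\begin{defn}
A linear extension of a subposet of $\P$ is called a \emph{partial linear
extension}, or \emph{ple}, of $\P$. A non-empty family $\LL$ of ple's is a
\emph{local realizer} of $\P$ if
\begin{equation}\label{eq:realizer}
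    \text{whenever $y\not\leq x$ in $\P$, some $L\in\LL$ has $x<y$.}
\end{equation}
The \emph{frequency} of a point is the number of members of $\LL$ containing it.
The \emph{local dimension} $\ldim(\P)$ is the least $d$ for which $\P$ has a
local realizer with all frequencies at most~$d$.
\end{defn}

Since $y\not\leq x$ means that $x<y$ or that $x$ and $y$ are incomparable,
\eqref{eq:realizer} is just the two conditions of the usual definition stated
together.

A poset on $n\geq4$ points can have dimension $\lfloor n/2\rfloor$, and by a
theorem of Hiraguchi~\cite{Hiraguchi} it cannot have more. Kim, Martin,
Masa\v{r}\'ik, Shull, Smith, Uzzell, and Wang~\cite{Kim} discovered that for
local dimension the maximum is $\Theta(n/\log n)$. We prove their theorem in the
following form.

\begin{thm}\label{thm:main}
Let $d(n)$ be the largest local dimension of an $n$-point poset. Then
\[
    \left(\frac14-o(1)\right)\frac{n}{\log n}
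    \;\leq\; d(n) \;\leq\;
    (1+o(1))\frac{n}{\log n}.
\]
In particular, $d(n)=\Theta(n/\log n)$.
\end{thm}

The upper bound in~\cite{Kim}, which has constant $4$, is obtained in three
stages. A lemma of Barrera-Cruz, Prag, Smith, Taylor, and Trotter~\cite{BPSTT}
replaces $\P$ by its \emph{split}, a height-two poset on $2n$ points. The theorem
of Erd\H{o}s and Pyber~\cite{EP}, as sharpened in~\cite{CLT}, then partitions an
auxiliary graph into complete bipartite graphs. Finally, these are turned into
ple's, and two linear extensions are added to take care of the remaining pairs.
Lewis~\cite{Lewis2} follows the same route for a related parameter. Krapivin,
Przybocki, Sanhueza-Matamala, and Subercaseaux~\cite{KPSS} have a short proof of
an optimal Erd\H{o}s--Pyber theorem. Using it would bring the constant down
to~$2$, but all three stages would remain. We replace them with a single
construction, which gives an explicit bound.

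\begin{lem}\label{lem:upper}
If $\P$ has $n$ points and $k$ is a positive integer, then
$\ldim(\P)\leq\lceil n/k\rceil+2^{k-1}$.
\end{lem}

The underlying device is to cut a set into small parts and to group points by
how they relate to each part. It goes back to Lupanov~\cite{Lupanov} and is also
the basis of~\cite{KPSS}. The closest precedents for our ple's are those built by
Lewis~\cite{Lewis1} for two layers of the Boolean lattice and by Hodor and
Sordyl~\cite{HS} for the height-two poset of singletons and larger sets. A related
partition argument appears in~\cite[Theorem~3.12]{BPSTT}. Our contribution is the
observation that the device needs no reduction to height two. When it is applied
to the relation $y\not\leq x$ on all of $P$, it yields a complete local realizer
by itself.

The lower bound in~\cite{Kim} comes from covering a random bipartite graph with
difference graphs. Lewis~\cite{Lewis1} found a much shorter proof, with
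constant $1/4$, by applying Shannon's source coding theorem to an encoding of
posets suggested by Crespelle (see the concluding remarks of~\cite{Kim}). We use
Lewis's argument, changed only in that all codewords are given the same length,
so that they can simply be counted.

Lemma~\ref{lem:upper} is proved in Section~\ref{sec:upper}. In
Section~\ref{sec:size}, we give the count and deduce Theorem~\ref{thm:main}.
Neither section relies on any of the results quoted above.

\section{Building a local realizer from a partition}\label{sec:upper}

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
Partition $P$ arbitrarily into $\lceil n/k\rceil$ parts of size at most $k$. For
each part $B$ and each non-empty $S\subseteq B$, let
\[
    X_S=\bigl\{x\in P:\ \{b\in B: b\not\leq x\}=S\bigr\}.
\]
By definition, $s\not\leq x$ for all $s\in S$ and $x\in X_S$. Hence $X_S$ and $S$
are disjoint, and a linear extension of $X_S$ followed by a linear extension of
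$S$ is a ple of $\P$. Call it $L_S$.

These ple's satisfy~\eqref{eq:realizer}. Indeed, suppose $y\not\leq x$. Let $B$ be
the part containing $y$, and let $S=\{b\in B: b\not\leq x\}$. Then $x\in X_S$ and
$y\in S$, so $x<y$ in $L_S$.

A point $z$ lies in $X_S$ for at most one subset $S$ of each part, and it lies in
$S$ for at most $2^{k-1}$ sets $S$, all of them subsets of its own part. So its
frequency is at most $\lceil n/k\rceil+2^{k-1}$.
\end{proof}

\section{Bounding local dimension by counting}\label{sec:size}

For the lower bound, we compare the number of posets with the number of ways to
write down a local realizer.

\begin{lem}[cf.\ Lewis~\cite{Lewis1}]\label{lem:lower}
For every positive integer $n$, we have
$\displaystyle d(n)\geq\frac{\lfloor n^2/4\rfloor}{n\log(2n)}$.
\end{lem}

\begin{proof}
Let $d=d(n)$. Given a poset $\P$ on $[n]$, choose a local realizer with all
frequencies at most~$d$. Write its ple's one after another, each in increasing
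order and with its first entry underlined. This takes at most $dn$ symbols.
Append copies of $\underline{1}$, which we read as one-point ple's, until there
are exactly $dn$.

The resulting word determines the ple's, and these determine $\P$:
by~\eqref{eq:realizer}, $y\leq x$ in $\P$ if and only if none of them has $x<y$.
As there are $2n$ possible symbols, there are at most $(2n)^{dn}$ posets on $[n]$.

On the other hand, let $A=\{1,\ldots,\lfloor n/2\rfloor\}$. Every subset of
$A\times([n]\setminus A)$ is a strict partial order on $[n]$, so there are at
least $2^{\lfloor n^2/4\rfloor}$ posets on $[n]$. Thus
$(2n)^{dn}\geq2^{\lfloor n^2/4\rfloor}$, and we take logarithms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound follows from Lemma~\ref{lem:lower}. For the upper bound, let $n$
be large and apply Lemma~\ref{lem:upper} with $k=\lceil\log n-2\log\log n\rceil$
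to get
\[
    d(n)\leq\frac{n}{\log n-2\log\log n}+1+\frac{n}{(\log n)^2}
        =(1+o(1))\frac{n}{\log n}. \qedhere
\]
\end{proof}

\section{Concluding remarks and open questions}

Lewis~\cite{Lewis2} defines the \emph{local $2$-dimension} by replacing the ple's
in~\eqref{eq:realizer} with order-preserving partial maps from $P$ to the chain
$0<1$, and bounds it by $(4+o(1))n/\log n$. The map sending $X_S$ to $0$ and $S$
to $1$ is order-preserving, so the proof of Lemma~\ref{lem:upper} applies to this
parameter as well and gives $(1+o(1))n/\log n$.

Kim et al.~\cite{Kim} asked whether the constants in their bounds can be
improved. A factor of $4$ still separates the two sides of
Theorem~\ref{thm:main}. Our construction ignores the structure of $\P$ when
choosing the parts, and a more careful choice might narrow this gap.

\begin{question}
Is $d(n)=\left(\frac14+o(1)\right)\frac{n}{\log n}$?
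\end{question}

\end{document}
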